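# A short proof of the Helly theorem in random normed modules

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Shi extended Helly's theorem on finite systems of linear equations to random normed modules with the countable concatenation property. Their proof uses a structure theorem for finitely generated modules, together with module versions of the separation, orthogonal decomposition and Riesz representation theorems. We prove the full theorem without any of these. We choose countably many vectors in a ball, show that the target lies almost surely in the ordinary convex hull of their images, and glue barycentric coordinates. Independently, we give a short proof of the structure theorem under the regularity hypothesis that it requires.

## 1. The theorem and previous work

Let $(\Omega,\mathcal F,P)$ be a probability space and let $K=\mathbb R$ or $\mathbb C$. Write $L=L^0(\mathcal F,K)$ for the algebra of $K$-valued random variables modulo almost sure equality. Write $L_+$ and $L_{++}$ for its almost surely nonnegative and almost surely positive elements. Relations between elements of $L$ are understood almost surely.

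A *random normed module* is an $L$-module $E$ with a map $\|\cdot\|:E\to L_+$ that vanishes only at $0$ and satisfies
$$\|ax\|=|a|\,\|x\|,\qquad \|x+y\|\le\|x\|+\|y\|\qquad(a\in L,\ x,y\in E).$$
Its *random conjugate* $E^*$ consists of the $K$-linear maps $g:E\to L$ for which some $M\in L_+$ satisfies $|g(x)|\le M\|x\|$ for all $x$. The essential infimum of these bounds $M$ is denoted by $\|g\|$.

The module $E$ has the *countable concatenation property* if, for every countable measurable partition $(\Omega_m)$ of $\Omega$ and every sequence $(y_m)$ in $E$, some $x\in E$ satisfies $1_{\Omega_m}x=1_{\Omega_m}y_m$ for all $m$.

**Theorem 1.** *Let $E$ be a random normed module with the countable concatenation property. Let $f_1,\dots,f_n\in E^*$, $\xi_1,\dots,\xi_n\in L$ and $\beta\in L_+$. The following are equivalent.*

**(a)** *For every $\varepsilon\in L_{++}$ there is $x\in E$ with $f_k(x)=\xi_k$ for all $k$ and $\|x\|\le\beta+\varepsilon$.*

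**(b)** *For all $\lambda_1,\dots,\lambda_n\in L$,*
$$\Big|\sum_k\lambda_k\xi_k\Big|\le\beta\,\Big\|\sum_k\lambda_kf_k\Big\|.$$

**(c)** *The inequality in (b) holds for all constants $\lambda_k\in K$ with rational real and imaginary parts.*

The equivalence of (a) and (b) is the Helly theorem of Guo and Shi [5, Theorem 1.5]. Condition (c) records the part of (b) that our proof uses. Neither completeness nor separability is assumed, for $E$ or for the probability space.

### Known proofs

The proof in [5] has three stages.

1. It proves a structure theorem for finitely generated $L$-modules and uses it to reduce to independent $f_k$.
2. It shows that $(f_1,\dots,f_n):E\to L^n$ is then onto. This uses the structure theory again, a closedness theorem for submodules, and orthogonal decomposition in random inner product modules.
3. It separates $(\xi_1,\dots,\xi_n)$ from the image of a ball. This uses the locally $L^0$-convex topology, hereditarily disjoint stratifications, and the separation theorem of Filipović–Kupper–Vogelpoth and Guo [3, 4]. A random Riesz theorem then identifies the separating functional.

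Shi [9, Theorem 3.2] follows the same route. These are the simplest proofs I know of in the literature.

Later theories supply other tools for such problems. Cheridito, Kupper and Vogelpoth [2] prove separation theorems directly in $(L^0)^d$. Avilés and Zapata [1] transfer classical theorems to $L^0$-modules through Boolean-valued models. Either approach first requires the corresponding theory.

### What is new

The contribution is a proof that removes all three stages. It needs no reduction to independent functionals, no topology on a module, no Hahn–Banach theorem for modules, and no measurable selection theorem. Its only inputs are three textbook facts. For the first see [7, Appendix A.5], and for the other two see [8, §§11 and 17].

* **Essential suprema.** Every nonempty family of real random variables has a countable subfamily whose pointwise supremum is the essential supremum of the family. The same holds for infima.
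* **Euclidean separation.** Let $C$ be a nonempty convex subset of a finite-dimensional Euclidean space $W$, and let $p\in W\setminus C$. Then some nonzero $u\in W$ satisfies $\langle u,c\rangle\le\langle u,p\rangle$ for all $c\in C$. The set $C$ need not be closed.
* **Carathéodory's theorem.** Every point of the convex hull of $V\subset\mathbb R^d$ is a convex combination of affinely independent points of $V$.

The individual ideas are classical. Step 2 below is the separation argument from the usual proof of Helly's theorem. Describing a family of random vectors through a countable subfamily is familiar from random set theory [6]. The final remark of [5] also argues pointwise, by measurable selection, in the special case of random variables with values in a separable Banach space.

A general module has no given pointwise values. What makes a pointwise proof possible is that only the *images* in $L^n$ of countably many vectors need to be evaluated.

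## 2. Proof of Theorem 1

We first record the basic properties of $E^*$. They are well known (see [4]), and we prove them only so that the argument starts from the definitions.

**Lemma.** *Every $g\in E^*$ is $L$-linear and satisfies $|g(x)|\le\|g\|\,\|x\|$. For every $\rho\in L_{++}$,*
$$\rho\|g\|=\operatorname{ess\,sup}\{\operatorname{Re}g(x):\|x\|\le\rho\}.$$

*Proof.* Since $\|g\|$ is the infimum of countably many bounds for $g$, it is itself a bound. For $a\in L$ and $c\in K$,
$$|g(ax)-ag(x)|=|g((a-c)x)-(a-c)g(x)|\le2|a-c|\,\|g\|\,\|x\|.$$
Taking the infimum over a countable dense set of $c$ gives $g(ax)=ag(x)$.

Let $s$ be the essential supremum in the statement, so that $0\le s\le\rho\|g\|$. Given $x$, put $a=\rho\,\overline{g(x)}/(|g(x)|\,\|x\|)$ where $g(x)\ne0$, and $a=0$ elsewhere. Then $\|ax\|\le\rho$, so
$$\rho|g(x)|=\|x\|\operatorname{Re}g(ax)\le s\|x\|.$$
Hence $\rho\|g\|\le s$. ∎

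If (a) holds, then $|\sum\lambda_k\xi_k|\le(\beta+1/m)\|\sum\lambda_kf_k\|$ for every positive integer $m$, which gives (b). Clearly (b) implies (c).

Assume (c), fix $\varepsilon\in L_{++}$, and put
$$\rho=\beta+\varepsilon,\qquad \xi=(\xi_1,\dots,\xi_n),\qquad Tx=(f_1(x),\dots,f_n(x)).$$
Identify $K^n$ with $\mathbb R^d$, where $d=n$ or $2n$, so that $\langle u,v\rangle=\operatorname{Re}\sum_k\bar u_kv_k$. Fix representatives of $\xi,\beta,\rho$ with $0\le\beta<\rho$ everywhere.

**Step 1. Choose countably many vectors.** For each $q\in\mathbb Q^d$, apply the Lemma to $\sum_k\bar q_kf_k$ and choose countably many vectors that realize the essential supremum. List all these vectors and their negatives as $x_1,x_2,\dots$. Then $\|x_j\|\le\rho$ and
$$\sup_j\langle q,Tx_j\rangle=\rho\,\Big\|\sum_k\bar q_kf_k\Big\|\qquad(q\in\mathbb Q^d).\tag{1}$$
Choose representatives $v_j$ of $Tx_j$, and set
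$$V_\omega=\{v_j(\omega):j\ge1\},\qquad h_\omega(u)=\sup_{v\in V_\omega}\langle u,v\rangle .$$
Outside a single null set we have $V_\omega=-V_\omega$ and, by (1) and (c),
$$h_\omega(u)<\infty,\qquad \langle u,\xi(\omega)\rangle\le\frac{\beta(\omega)}{\rho(\omega)}\,h_\omega(u)\tag{2}$$
for all $u\in\mathbb Q^d$. Taking for $u$ the coordinate vectors shows that $V_\omega$ is bounded. Thus $h_\omega$ is continuous, and (2) holds for all $u\in\mathbb R^d$.

**Step 2. Outside that null set, $\xi(\omega)\in\operatorname{conv}V_\omega$.** Fix $\omega$ and drop it from the notation. Suppose that $\xi\notin\operatorname{conv}V$. Separation inside the real span $W$ of $V\cup\{\xi\}$ gives a nonzero $u\in W$ with $h(u)\le\langle u,\xi\rangle$. By the symmetry of $V$ and (2),
$$0\le h(u)\le\langle u,\xi\rangle\le\frac\beta\rho\,h(u).$$
Since $\beta/\rho<1$, this forces $h(u)=\langle u,\xi\rangle=0$. As $V=-V$, the vector $u$ is orthogonal to $V$ as well as to $\xi$. So $u$ is orthogonal to $W$, contradicting $0\ne u\in W$.

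**Step 3. Glue the barycentric coordinates.** For a nonempty finite set $J\subset\mathbb N$, let $M_J$ be the random real $(d+1)\times|J|$ matrix with columns $(v_j,1)$, $j\in J$. Let $b$ be the column $(\xi,1)$. Define the measurable vector
$$t^J=(M_J^{\mathsf T}M_J)^{-1}M_J^{\mathsf T}b$$
where the inverse exists, and put $t^J=0$ elsewhere. Set
$$A_J=\{M_Jt^J=b\ \text{ and }\ t^J_j\ge0\text{ for all }j\in J\}\in\mathcal F,\qquad y_J=\sum_{j\in J}t^J_jx_j\in E .$$
On $A_J$ the coefficients $t_j^J$ are nonnegative, sum to $1$, and satisfy $\sum_j t^J_jv_j=\xi$. Therefore
$$Ty_J=\xi\quad\text{and}\quad\|y_J\|\le\rho\qquad\text{a.s. on }A_J.\tag{3}$$

By Step 2 and Carathéodory's theorem, for almost every $\omega$ there is a $J$ such that $\xi(\omega)$ is a convex combination of affinely independent points $v_j(\omega)$, $j\in J$. The columns of $M_J(\omega)$ are then linearly independent, so $t^J(\omega)$ is exactly the vector of coefficients of that combination. Thus $\omega\in A_J$.

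So the countably many sets $A_J$ cover $\Omega$ up to a null set. Enumerate them, remove from each its predecessors, and add the null remainder to the first. This gives a measurable partition $(\Omega_J)$ with $\Omega_J\subset A_J$ almost surely. By countable concatenation, some $x\in E$ satisfies $1_{\Omega_J}x=1_{\Omega_J}y_J$ for all $J$. On $\Omega_J$ we have $Tx=Ty_J$ and $\|x\|=\|y_J\|$. By (3), $Tx=\xi$ and $\|x\|\le\beta+\varepsilon$. This proves (a). ∎

**Remark.** Concatenation is used only in the last paragraph. In an arbitrary random normed module, (c) therefore still gives the local solutions (3). Gluing finitely many of them solves the problem outside a set of arbitrarily small probability. Without concatenation a global solution need not exist [5, Remark 3.6].

## 3. The structure theorem

The other principal result of [5], its Theorem 1.1, decomposes a finitely generated $L$-module into free pieces. Section 2 does not use it, but it too has a short proof.

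An $L$-module is *regular* if $x=y$ whenever $1_{\Omega_m}x=1_{\Omega_m}y$ for all members of some countable measurable partition $(\Omega_m)$. Every random normed module is regular, since these equalities give $\|x-y\|=0$.

Regularity is not stated as a hypothesis in [5, Theorem 1.1]. Wu, Guo and Long [10, §2 and Proposition 2.3] observed that the proof needs it and stated the corrected result. It is in fact necessary as well as sufficient. The proof below adapts the familiar triangular argument for submodules of free modules over a principal ideal domain.

**Theorem 2.** *A finitely generated $L$-module $E$ is regular if and only if there is a finite measurable partition $A_0,\dots,A_n$ of $\Omega$ such that $1_{A_i}E$ is free of rank $i$ over $1_{A_i}L$ whenever $P(A_i)>0$. In that case $E=\bigoplus_i1_{A_i}E$, and the $A_i$ are unique up to null sets.*

*Proof.* The direct sum decomposition holds for every finite partition. If the pieces are free as stated, then $E$ embeds in $L^n$ and so is regular.

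Conversely, let $E$ be regular with generators $x_1,\dots,x_n$. Put $E_0=0$, $E_k=Lx_1+\dots+Lx_k$, and
$$\mathcal D_k=\{D\in\mathcal F:1_Dx_k\in E_{k-1}\}.$$
This family contains $\emptyset$ and is closed under passing to measurable subsets.

It is also closed under countable unions. It suffices to check a disjoint union $D=\bigcup_mD_m$. Write $1_{D_m}x_k=\sum_{l<k}a_{ml}x_l$ and put $a_l=\sum_m1_{D_m}a_{ml}\in L$. Then $1_Dx_k$ and $\sum_{l<k}a_lx_l$ agree on each $D_m$ and on $\Omega\setminus D$, so they are equal by regularity.

Taking the essential supremum of the indicators, we see that $\mathcal D_k$ has a largest member up to null sets. Let $e_k$ be the indicator of its complement. Then
$$(1-e_k)x_k\in E_{k-1},\qquad\qquad ax_k\in E_{k-1}\ \Longrightarrow\ ae_k=0.\tag{4}$$
For the implication, multiply $ax_k$ by the function equal to $1/a$ on $\{a\neq0\}$ and to $0$ elsewhere. This shows that $\{a\ne0\}\in\mathcal D_k$.

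Consider the homomorphism
$$e_1L\oplus\dots\oplus e_nL\longrightarrow E,\qquad (a_k)\longmapsto\sum_ka_kx_k.$$
By the first part of (4) and induction, its image contains every $E_k$. It is injective, because the last nonzero coefficient of a relation would contradict the second part of (4). So it is an isomorphism.

Let $A_i=\{e_1+\dots+e_n=i\}$. Split $A_i$ into the finitely many sets $B$ on which $(e_1,\dots,e_n)$ takes a given value. For each of these, the isomorphism gives $1_BE\cong(1_BL)^i$. Summing over $B$ gives $1_{A_i}E\cong(1_{A_i}L)^i$.

Finally, let $(A'_j)$ be another such partition, and suppose that $C=A_i\cap A_j'$ has positive probability. Then $1_CE$ is free of both ranks $i$ and $j$ over the nonzero commutative ring $1_CL$, so $i=j$. This proves uniqueness. ∎

Finite generation alone does not imply regularity. Take $\Omega=(0,1]$ with Lebesgue measure, and let $I$ be the ideal of elements that vanish almost everywhere on some interval $(0,\delta)$. In the cyclic module $L/I$, the class of $1$ is nonzero but is annihilated by the indicator of every interval $(\frac1{m+1},\frac1m]$. So $L/I$ has no such decomposition, and Theorem 2 covers exactly the modules for which the conclusion of [5, Theorem 1.1] is true.
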